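\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{thmA}{Theorem \ref{normalizer}}
\newtheorem*{thmB}{Theorem \ref{omni}}
\newtheorem*{corC}{Corollary \ref{groups}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Oo}{\mathcal O}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
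\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ad}{ad}

\title{Omnipotent geodesics and normalizers of lattices in $\PU(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every congruence lattice of simplest type in $\PU(n,1)$, $n\ge2$, is the full automorphism group of arbitrarily deep sublattices. For these lattices this answers a question of Agol, Cheetham-West and Minsky. We also show that every finite group is the full isometry group of closed complex hyperbolic manifolds in all sufficiently large dimensions. The lattices are not virtually special. In place of cube complexes we use iterated integrals of theta functions, which give closed geodesics whose translates have arbitrarily prescribed orders in finite quotients.
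\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $\B$ be complex hyperbolic space of dimension $n\ge 2$. By Mostow--Prasad rigidity, the automorphism group of a lattice $\Theta<\Isom(\B)$ is its normalizer in $\Isom(\B)$. We are interested in which lattices arise as $\Aut(\Theta)$, and which finite groups arise as $\Aut(\Theta)/\Theta$.

\medbreak\noindent For real hyperbolic space much is known. Agol, Cheetham-West and Minsky \cite{ACM} proved that a torsion-free non-arithmetic lattice in $\mathrm{PSL}(2,\C)$ is the normalizer of arbitrarily deep sublattices. They used this to reduce the profinite rigidity problem for non-arithmetic lattices to the fibered case. (Rigidity among lattices in $\mathrm{PSL}(2,\C)$ has since been proved by Xu \cite{Xu}.) Belolipetsky and Cheetham-West \cite{BCW} extended the normalizer theorem to arithmetic lattices in dimension three, and to those of simplest type in $\mathrm{PO}(n,1)$. Both proofs choose a closed geodesic with a free orbit under a finite group of isometries. They then give its translates different orders in a finite quotient, using the omnipotence of virtually special groups \cite{Wise,Shepherd}.

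\medbreak\noindent Question 5.3 of \cite{ACM} asks about complex hyperbolic lattices. Here the second step is unavailable, because no lattice in $\PU(n,1)$ is virtually special: see \cite{Py} in the cocompact case, and note that cusp groups are not virtually abelian. We answer the question for the standard family of such lattices (Definition~\ref{simplest}). They may be cocompact or not, and may have torsion.

\begin{thmA}
Let $\Gamma<\Isom(\B)$ be a congruence lattice of simplest type, and let $\Delta<\Gamma$ be any subgroup of finite index. There is a finite-index subgroup $\Theta<\Delta$ with $\Aut(\Theta)=\Gamma$.
\end{thmA}

\noindent The proof rests on the following form of omnipotence, in which the usual multiplicative constant equals one.

\begin{thmB}
Let $\Gamma<\Lambda$ be congruence lattices of simplest type, and write $\Lambda=\Gamma g_1\sqcup\dots\sqcup\Gamma g_r$. There is a loxodromic element $\gamma$, with all its $\Lambda$-conjugates in $\Gamma$, that has the following property. For all positive integers $e_1,\dots,e_r$, there is a finite quotient of $\Gamma$ in which $g_i\gamma g_i^{-1}$ has order $e_i$ for every $i$.
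\end{thmB}

\noindent Belolipetsky and Lubotzky \cite{BL} realized every finite group as the isometry group of a closed real hyperbolic manifold in each dimension. Lubotzky and Stover \cite{LS} realized every finite group as the automorphism group of a compact complex hyperbolic surface. The method of \cite{BL} needs a lattice that maps onto a non-abelian free group, and we know of no such lattice in $\PU(n,1)$ for large $n$. Without one, we prove:

\begin{corC}
Let $Q$ be a finite subgroup of $\GL_n(\C)$, or a finite direct product of such groups. Every commensurability class of simplest type in $\PU(n,1)$ contains infinitely many manifolds with full isometry group $Q$. In particular, every finite group $Q$ is the full isometry group of a closed complex hyperbolic $n$-manifold for all $n\ge\max(2,|Q|)$.
\end{corC}

\noindent The geodesic of Theorem~\ref{omni} is found far down the lower central series of a sublattice. Kazhdan \cite{Kazhdan} and Shimura \cite{Shimura} constructed holomorphic $1$-forms on these ball quotients from theta functions. Stover and Toledo \cite{ST} used cup products of such classes to obtain two-step nilpotent quotients. Our main tool, Theorem~\ref{free}, produces free Lie algebras up to any prescribed degree. It completes an arbitrary word in theta forms to a homotopy invariant iterated integral, by summing over the flags of a skew basis of a hermitian space. The basis is chosen so that the added terms vanish on the cycles of the original manifold. The sum over flags is modelled on an apartment class in the Steinberg module, whose relation to iterated integrals also appears in \cite{CRR}. The idea of removing symmetries by means of high Lie powers is due to Bryant and Kov\'acs \cite{BK}.

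\medbreak\noindent We do not prove omnipotence for arbitrary independent sets, and we do not treat non-congruence lattices or lattices of other types. Section~\ref{remarks} describes an obstacle to removing the congruence hypothesis.

\section{Theta forms}

\noindent Let $k$ be a totally real field of degree $e$, and let $F$ be a totally imaginary quadratic extension of $k$. Let $(V,h)$ be a hermitian space over $F$ of dimension $n+1$, with signature $(n,1)$ at one real place of $k$ and positive definite at the others. Put $G=\SU(V,h)$ and $G_\infty=\SU(n,1)\times\SU(n+1)^{e-1}$. For a $\Z$-lattice $L\subset V$ put
\[G(L,m)=\{g\in G(k):(g-1)L\subset mL\}.\]
For $m\ge3$ this group is torsion-free, and we identify it with its image in $\Isom(\B)$. It is cocompact exactly when $k\neq\Q$.

\begin{defn}\label{simplest}
A lattice in $\Isom(\B)$ is of {\bf simplest type} if it is commensurable with some $G(L,m)$. It is a {\bf congruence} lattice if it contains some $G(L,m)$.
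\end{defn}

\noindent We fix $G$ from now on. The commensurator acts by rational automorphisms of $G$, so it permutes the congruence lattices. In particular, if $\Gamma<\Lambda$ are congruence lattices, so is the normal core of $\Gamma$ in $\Lambda$. We use strong approximation for $G$ freely \cite[Chapter 7]{PR}.

\medbreak\noindent We recall the oscillator representation; see \cite{Folland} and \cite[Chapter VIII]{BW}. Choose $\delta\in F^\times$ with $\bar\delta=-\delta$. Then $\omega=\mathrm{tr}_{F/\Q}(\delta h)$ is a symplectic form on $V$ and on $\V=V\otimes_\Q\R$. Split the indefinite factor of $\V$ orthogonally into a positive $n$-space and a negative line. There is a complex structure $J$, equal to $\pm i$ on these two pieces and on each definite factor, for which $|x|^2=\omega(x,Jx)$ is positive definite. The signs on the $n$-space and the line are opposite.

The Fock space of entire functions on $(\V,J)$ carries unitary operators $W(x)$, $x\in\V$, with
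\[W(x)W(y)=\mathbf e(\omega(x,y)/2)\,W(x+y),\qquad \mathbf e(t)=e^{2\pi it}.\]
Unitary transformations $U$ of $(\V,J)$ act by substitution of variables, and conjugate $W(x)$ to $W(Ux)$. Let $\Sw$ be the Schwartz space of smooth vectors and $\Sw'$ its dual. The same notions apply to $\V^d$, whose Fock space is the $d$-th tensor power.

Let $z_1,\dots,z_n$ and $w$ be coordinates on the $n$-space and on the line, orthonormal in Fock space. The metaplectic representation gives a representation $\mu$ of $G_\infty$ with $\mu(g)W(x)\mu(g)^{-1}=W(gx)$. The compact factors fix all functions of $z$ and $w$. After replacing the embedding $F\to\C$ by its conjugate if necessary, $\mathfrak{su}(n,1)$ acts by the restriction of the following action of $\mathfrak{gl}_{n+1}$:
\[E_{ij}=z_i\partial_{z_j},\quad E_{i,n+1}=z_iw,\quad E_{n+1,i}=-\partial_{z_i}\partial_w,\quad E_{n+1,n+1}=-w\partial_w-1.\]
View $\B$ as the unit ball in $\C^n$, and define a holomorphic map $\Phi:\B\to\Sw$ and a closed $\Sw$-valued form $\eta$ by
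\[\Phi(\tau)=\frac{e^{w\,\tau\cdot z}-1}{w},\qquad \eta=d\Phi=\sum_i z_i\,e^{w\,\tau\cdot z}\,d\tau_i .\]
Up to additive constants, the four operators above act on $\Phi$ as the vector fields $\tau_j\partial_{\tau_i}$, $\partial_{\tau_i}$, $-\tau_i\sum_j\tau_j\partial_{\tau_j}$ and $-\sum_j\tau_j\partial_{\tau_j}$. These generate the action on $\B$. Hence $g^*\eta=\mu(g)\eta$ for $g\in G_\infty$. For $u\in\Sw'$ we obtain a closed holomorphic form $\eta_u=u\circ\eta$, with $g^*\eta_u=\eta_{g^{-1}u}$.

\medbreak\noindent For a lattice $L$ in $\V$ or $\V^d$ with $\omega(L,L)\subset2\Z$, let $L^*$ be the dual lattice. Let $\D(L)$ be the space of $u\in\Sw'$ fixed by all $W(l)$, $l\in L$. The following facts are classical \cite{Mumford}.

\begin{theorem}\label{classical}
\begin{enumerate}
\item The space $\D(L)$ has dimension $[L^*:L]^{1/2}$ and is irreducible under $W(L^*)$. For orthogonal sums, $\D(L_1\oplus L_2)=\D(L_1)\otimes\D(L_2)$.
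\item Let $L_0\subset\V$ be a lattice on which $\omega$ is unimodular. There are signs $\varepsilon(l)$, depending only on $l\in L_0/2L_0$, and a distribution $\theta$ with $\theta\circ W(l)=\varepsilon(l)\theta$. Put $\theta_x=\theta\circ W(-x)$. Then for $f\in\Sw$,
\[|\theta_x(f)|^2=\sum_{l\in L_0}\varepsilon(l)\,\mathbf e(\omega(x,l))\,\langle W(l)f,f\rangle .\]
Elements of $G_\infty$ that preserve $L_0$ and act trivially on $L_0/2L_0$ multiply $\theta$ by eighth roots of unity.
\end{enumerate}
\end{theorem}

\noindent In the Schr\"odinger model $\theta$ is a Dirac comb, and the identity in (2) is Poisson summation.

For totally positive $\beta\in k$, the form $\omega$ is rational on $\sqrt\beta\,V\subset\V$. Let $\D_\beta$ be the union of the spaces $\D(L)$ with $L\subset\sqrt\beta\,V$. For a unimodular $L_0\subset\sqrt\beta\,V$, part (1) shows that $\D_\beta$ is spanned by the $\theta_x$ with $x\in\sqrt\beta\,V$. If $g$ fixes $\theta$ then $g\theta_x=\theta_{gx}$. Moreover $\theta_{x+l}=\theta_x$ for $l\in2L_0$ with $\omega(x,l)\in2\Z$. So \emph{every element of $\D_\beta$ is fixed by an arithmetic subgroup of $G(k)$}.

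\medbreak\noindent Now fix a unimodular $L_0\subset V$, and write $\eta_x=\eta_{\theta_x}$. Let $\Gamma_0$ be the stabilizer of $\theta$ in $G(L_0,4)$. Let $H_N$ be the finite-dimensional space spanned by the $\eta_x$ with $x\in N^{-1}L_0$.

On a manifold $\Gamma'\backslash\B$ of simplest type, the sum of a closed holomorphic and a closed antiholomorphic $1$-form is exact only if it is zero. Indeed, a primitive is pluriharmonic. It is constant because any two points lie on a connected compact curve: the Baily--Borel compactification adds only finitely many points, and $n\ge2$. So we may regard $H_N$ as a space of cohomology classes.

\begin{lemma}\label{level}
Let $\Lambda$ be a lattice commensurable with $\Gamma_0$, and let $m\ge3$. There is an $N$ such that $\dim H_N\ge2$ and every $g\in\Lambda$ that acts on $H_N$ as a scalar lies in $G(L_0,m)$. Moreover, $\dim H_N$ is unbounded.
\end{lemma}

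\begin{proof}
For $\tau=g\cdot0$ with $g\in\SU(n,1)$, put $|x|_\tau=|g^{-1}x|$. This norm on $\V$ determines $\tau$. Let $f_\tau(x)$ be the squared norm of $\eta_x$ at $\tau$. Up to a constant factor it is $\sum_i|\theta_x(\mu(g)z_i)|^2$. By Theorem~\ref{classical}(2) it is a smooth function on the torus $\V/L_0$, with Fourier coefficients
\[\hat f_\tau(l)=\pm P(g^{-1}l)\,e^{-\pi|l|_\tau^2/2},\]
where $P$ is a fixed polynomial with $P(0)\neq0$. So for every $l\in L_0$,
\begin{equation}\label{decay}
\hat f_\tau(sl)\ne0\ \text{ for all large integers $s$,}\qquad
\lim_{s\to\infty}\frac{-2\log|\hat f_\tau(sl)|}{\pi s^2}=|l|_\tau^2 .
\end{equation}

Suppose that for infinitely many $\nu$ some $g_\nu\in\Lambda\setminus G(L_0,m)$ acts on $H_{\nu!}$ as a scalar. For large $\nu$ this space is non-zero, and the scalar is a root of unity. After passing to a subsequence, $g_\nu=k_\nu g$ with $g$ fixed and $k_\nu\in\Gamma_0$, and $k_\nu$ converges to some $\kappa\in\Aut(L_0\otimes\widehat\Z)$. Taking norms in $g_\nu^*\eta_x=g^*\eta_{k_\nu^{-1}x}$ gives
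\[f_{g\tau}(\kappa^{-1}x)=f_\tau(x)\qquad\text{for all }x\in V/L_0\text{ and }\tau\in\B .\]
Multiply by $\mathbf e(-\omega(x,l))$ and average over the $\nu!$-torsion points of the torus. As $\nu\to\infty$, the right side tends to $\hat f_\tau(l)$. The left side tends to $\hat f_{g\tau}(\kappa^{-1}l)$ if $\kappa^{-1}l\in L_0$, and to $0$ otherwise.

By \eqref{decay}, $\kappa^{-1}$ carries a non-zero multiple of each $l\in L_0$ into $L_0$. Thus $\kappa$ is rational, and $\kappa\in G(L_0,1)$. The limit in \eqref{decay} now gives $|l|_\tau=|\kappa^{-1}l|_{g\tau}=|l|_{\kappa g\tau}$. So $\kappa g$ acts trivially on $\B$, and $g_\nu$ acts as $k_\nu\kappa^{-1}$. This element lies in $G(L_0,m)$ for large $\nu$, a contradiction.

Finally, if the increasing spaces $H_{\nu!}$ stabilized, a finite-index subgroup of $\Lambda$ would fix all of them. By what we have proved it would lie in every $G(L_0,m)$, which is absurd.
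\end{proof}

\section{Free Lie algebras of cycles}

\noindent Write $\Gamma_{[d]}$ for the lower central series of a group $\Gamma$, and put $\gr_d\Gamma=\Gamma_{[d]}/\Gamma_{[d+1]}$. We use the following form of Chen's theorem.

\begin{theorem}[\cite{Chen}; see also \cite{Hain}]\label{chen}
Let $X$ be a connected manifold with fundamental group $\Gamma$. Let $T$ be a sum of $d$-fold tensor products of closed complex $1$-forms on $X$. Suppose that, for each $p<d$, taking the wedge product of the factors in positions $p$ and $p+1$ sends $T$ to zero. Then the iterated integral of $T$ induces a homomorphism $t:\gr_d\Gamma\to\C$. Its value on the image of a Lie element $\xi\in H_1(X;\Q)^{\otimes d}$ is $T(\xi)$.
\end{theorem}

\noindent Let $\Gamma''$ be a normal subgroup of finite index in $\Gamma'$. For $a\in H_1(\Gamma';\Q)$, let $\tilde a$ be the unique $\Gamma'$-invariant class in $H_1(\Gamma'';\Q)$ that maps to $a$. The map $a\mapsto\tilde a$ extends to a homomorphism $\xi\mapsto\tilde\xi$ from the free Lie algebra on $H_1(\Gamma';\Q)$ to $\gr\Gamma''\otimes\Q$. It is equivariant under any group that normalizes both $\Gamma'$ and $\Gamma''$.

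\begin{theorem}\label{free}
Let $\Gamma'<\Gamma_0$ have finite index, and let $u_1,\dots,u_d\in\D_1$ be fixed by $\Gamma'$. Let $\alpha_i\in H^1(\Gamma';\C)$ be the class of $\eta_{u_i}$. There is a finite-index subgroup $\Gamma^*<\Gamma'$ with the following property. For every finite-index normal subgroup $\Gamma''$ of $\Gamma'$ contained in $\Gamma^*$, there is a homomorphism $t:\gr_d\Gamma''\to\C$ with
\[t(\tilde\xi)=(\alpha_1\otimes\dots\otimes\alpha_d)(\xi)\]
for all Lie elements $\xi\in H_1(\Gamma';\Q)^{\otimes d}$.
\end{theorem}

\begin{proof}
Choose a $\Gamma'$-invariant $\Oo_F$-lattice $L\subset V$ with $\omega(L,L)\subset2\Z$, small enough that all $u_i$ lie in $\D(L)$. Give $F^d$ its standard hermitian form and basis $\epsilon_1,\dots,\epsilon_d$. Identify $V\otimes_FF^d$ with $V^d$, and put $u=u_1\otimes\dots\otimes u_d\in\D(L^d)$.

\medbreak\noindent\emph{Step 1: a skew basis.} Choose distinct primes $\rr_2,\dots,\rr_d$ of $k$ that are inert in $F$ and have large residue characteristic. In particular, we may assume that they are odd and unramified over $\Q$, that $\delta$ is a unit at each of them, and that $L$ is self-dual there. The norm is surjective on the units of an unramified local extension. So, by the Chinese remainder theorem, there are $c_2,\dots,c_d\in\Oo_F$ such that
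\[1+c_j\bar c_j\ \text{ has valuation one at }\rr_j,\qquad c_i\equiv0 \bmod \rr_j^2\ \text{ for }i\ne j.\]
Put $v_1=\epsilon_1$ and $v_j=\epsilon_j+c_j\epsilon_{j-1}$ for $j\geq2$.

\medbreak\noindent\emph{Step 2: a sum over flags.} For a permutation $\sigma$, apply the Gram--Schmidt process to $v_{\sigma(1)},\dots,v_{\sigma(d)}$. This gives an orthogonal basis of $F^d$ with totally positive norms $\beta_1,\dots,\beta_d\in k$. Dividing by the $\sqrt{\beta_i}$ gives an orthonormal basis $\epsilon^\sigma$ of $F^d\otimes_\Q\R$. For $\sigma=1$ it is the standard basis.

The change to the coordinates $\epsilon^\sigma$ is an element of $\mathrm U(d)^e$. It is a unitary transformation of $(\V^d,J)$, and it carries $V^d$ to $\bigoplus_i\sqrt{\beta_i}\,V$. It therefore carries $u$ to a distribution
\[u^\sigma\in\D_{\beta_1}\otimes\dots\otimes\D_{\beta_d}.\]
Apply $u'\mapsto\eta_{u'}$ in each factor to obtain a tensor $T_\sigma$ of closed $1$-forms on $\B$. Put
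\[T=\sum_\sigma T_\sigma .\]
Only finitely many forms occur, so all of them are invariant under some finite-index subgroup $\Gamma^*<\Gamma'$.

We check the hypothesis of Theorem~\ref{chen}. Let $\sigma'$ be obtained from $\sigma$ by exchanging the entries in positions $p$ and $p+1$. The bases $\epsilon^\sigma$ and $\epsilon^{\sigma'}$ agree outside these two positions. There they differ by some $U\in\mathrm U(2)^e$. We have $\det U=-1$ at every place, because the Gram--Schmidt matrices are triangular with positive diagonal. Write $(z,w)$ and $(z',w')$ for the variables of the two factors. Then
\[\eta\wedge\eta=\sum_{i<j}(z_iz_j'-z_jz_i')\,e^{\tau\cdot(wz+w'z')}\,d\tau_i\wedge d\tau_j .\]
The matrix $U$ acts on the pairs $(z_i,z_i')$ and $(w,w')$ by mutually conjugate unitary matrices. So it fixes $wz+w'z'$, and it multiplies $\eta\wedge\eta$ by $-1$. The wedge products of $T_\sigma$ and $T_{\sigma'}$ in positions $p,p+1$ therefore cancel.

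Theorem~\ref{chen} now gives $t:\gr_d\Gamma''\to\C$ with $t(\tilde\xi)=T(\tilde\xi)$. Since $T_1=\eta_{u_1}\otimes\dots\otimes\eta_{u_d}$, it remains to prove that
\begin{equation}\label{vanish}
T_\sigma(\tilde a_1\otimes\dots\otimes\tilde a_d)=0\qquad\text{for }\sigma\ne1\text{ and all }a_i\in H_1(\Gamma';\Q).
\end{equation}

\medbreak\noindent\emph{Step 3: reduction to invariant functionals.} For $u'\in\D_\beta$, let $\per_a(u')$ be the period over $a$ of the average of the $\Gamma'$-translates of $\eta_{u'}$. This is a $\Gamma'$-invariant functional on $\D_\beta$. The left side of \eqref{vanish} is $(\per_{a_1}\otimes\dots\otimes\per_{a_d})(u^\sigma)$.

Since $\sigma\ne1$, there is an $s$ for which $I=\{\sigma(1),\dots,\sigma(s)\}$ is not $\{1,\dots,s\}$. Then some $j\ge2$ satisfies $j\in I$ and $j-1\notin I$. Let $M_I$ be the $\Oo_F$-span of the $v_i$ with $i\in I$. In the coordinates $\epsilon^\sigma$, the module $L_I=L\otimes_{\Oo_F}M_I$ is a lattice in the first $s$ factors of $\V^d$. It is contained in the image of $L^d$, so it fixes $u^\sigma$. Hence
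\[u^\sigma\in\D(L_I)\otimes\D_{\beta_{s+1}}\otimes\dots\otimes\D_{\beta_d}.\]
The group $\Gamma'$ acts diagonally on $\D(L_I)$, through a finite quotient, and it preserves the functional $\per_{a_1}\otimes\dots\otimes\per_{a_s}$. So it suffices to show that $\D(L_I)$ has no non-zero $\Gamma'$-invariant vector.

\medbreak\noindent\emph{Step 4: there are no invariant vectors.} Put $\rr=\rr_j$ and $q=|\Oo_k/\rr|$. Modulo $\rr^2$, the Gram matrix of $M_I$ is diagonal, with one entry $1+c_j\bar c_j$ and all other entries $1$. So the finite symplectic module $L_I^*/L_I$ is an orthogonal sum $A\oplus A'$. Here $A'$ is annihilated by an ideal $\mathfrak a\subset\Oo_k$ prime to $\rr$, and $A\cong L/\rr L$. The symplectic form on $A$ is the trace of a non-degenerate skew-hermitian form over $\F_{q^2}$. By Theorem~\ref{classical}(1), $\D(L_I)=\D_A\otimes\D_{A'}$, where the factors are irreducible for the Heisenberg groups of $A$ and $A'$.

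Let $\Gamma_\rr$ consist of the elements of $\Gamma'$ that are congruent to $1$ modulo $2\mathfrak a$. They commute with the Heisenberg group of $A'$, so they act on the factor $\D_A$ alone. They normalize the Heisenberg group of $A$ through their natural action on $A$. Projectively, then, they act on $\D_A$ by the Weil representation of $\SU_{n+1}(q)$.

By strong approximation, the image of $\Gamma_\rr$ in $\SU_{n+1}(q)$ has index at most $[G(L,1):\Gamma']$. This bound was fixed before $\rr$ was chosen. Since $q$ is large and $\SU_{n+1}(q)$ is quasisimple, the image is the whole group. The Weil representation of $\SU_{n+1}(q)$ is a sum of irreducible representations of degrees
\[\frac{q^{n+1}+(-1)^{n}}{q+1}\qquad\text{and}\qquad\frac{q^{n+1}-(-1)^{n}q}{q+1}\]
\cite{Gerardin,TZ}. Both exceed $1$, as $n\ge2$. So $\D_A$ has no invariant line, and $\D(L_I)$ has no non-zero invariant vector. This proves \eqref{vanish}.
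\end{proof}

\begin{cor}\label{nilpotent}
Every finite nilpotent group $Q$ acts freely by isometries on some finite cover of any given complex hyperbolic manifold of simplest type.
\end{cor}

\begin{proof}
Suppose that $Q$ has $r$ generators and class at most $d$. By Lemma~\ref{level}, choose $N$ with $\dim H_N\ge r$. Choose $\Gamma'<\Gamma_0$ inside the given lattice and fixing the $\theta_x$, $x\in N^{-1}L_0$. Take $a_1,\dots,a_r\in H_1(\Gamma';\Q)$ that are linearly independent as functionals on $H_N$.

Apply Theorem~\ref{free} to all words of length at most $d$ in a basis of $H_N$. For a suitable $\Gamma''$, the $\tilde a_i$ then satisfy no Lie relation of degree at most $d$. So elements representing non-zero multiples of the $\tilde a_i$ generate a free nilpotent subgroup $E$ of class $d$ in $\Gamma''/\Gamma''_{[d+1]}$. The group $E$ maps onto $Q$. A finitely generated nilpotent group induces the full profinite topology on each subgroup. Hence $E\to Q$ extends to a finite-index subgroup of $\Gamma''/\Gamma''_{[d+1]}$, and the kernel gives the required cover.
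\end{proof}

\section{Omnipotent geodesics}

\begin{prop}\label{orbit}
Let $\Lambda_1\triangleleft\Lambda$ be congruence lattices. There are a finite-index normal subgroup $\Gamma''\triangleleft\Lambda$ contained in $\Lambda_1\cap\Gamma_0$, an integer $d$, an element $y\in\gr_d\Gamma''$, and a homomorphism $t:\gr_d\Gamma''\to\C$ such that
\[t(y)\neq0,\qquad t(gy)=0\quad\text{for all }g\in\Lambda\setminus\Lambda_1 .\]
If $\Lambda_1\ne\Lambda$, then $d\geq3$.
\end{prop}

\begin{proof}
By Lemma~\ref{level}, choose $N$ such that $\dim H_N\ge2$ and no element of $\Lambda\setminus\Lambda_1$ acts on $H_N$ as a scalar. Choose a finite-index subgroup $\Gamma'\triangleleft\Lambda$, contained in $\Lambda_1\cap\Gamma_0$, that fixes $\theta_x$ for all $x\in N^{-1}L_0$. Let $h_1,\dots,h_s$ represent the cosets of $\Gamma'$ in $\Lambda\setminus\Lambda_1$. Let $\pr:H_1(\Gamma';\C)\to H_N^*$ be the period map, which is onto.

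The linear maps $\pr$ and $\pr\circ h_i$ are not proportional, and $\pr$ has rank at least two. So the polynomial map $a\mapsto\pr(a)\wedge\pr(h_ia)$ is not identically zero. Choose a rational class $a$ with $\pr(a)\neq0$ at which none of these $s$ maps vanishes. Choose a rational class $b$ with $\pr(b)\notin\C\pr(a)$. There are then $\lambda_0,\dots,\lambda_s\in H_N$ with
\[\lambda_0(a)=0,\quad\lambda_0(b)=1,\qquad\lambda_i(a)=1,\quad\lambda_i(h_ia)=0\quad(1\le i\le s).\]
Put $d=2s+1$, and consider
\begin{gather*}
\alpha=\lambda_1\otimes\lambda_1\otimes\dots\otimes\lambda_s\otimes\lambda_s\otimes\lambda_0,\\
\xi=\ad(a)^{d-1}b=\sum_{j=0}^{d-1}(-1)^j\binom{d-1}{j}\,a^{\otimes(d-1-j)}\otimes b\otimes a^{\otimes j}.
\end{gather*}
Only the term $j=0$ contributes to $\alpha(\xi)$, so $\alpha(\xi)=1$. Each term of $h_i\xi$ has $h_ia$ in at least one of the two positions occupied by $\lambda_i$, so $\alpha(h_i\xi)=0$. Apply Theorem~\ref{free} to $\alpha$, choosing $\Gamma''$ normal in $\Lambda$. Let $y$ represent a non-zero multiple of $\tilde\xi$.
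\end{proof}

\begin{theorem}\label{omni}
Let $\Gamma<\Lambda$ be congruence lattices of simplest type, and write $\Lambda=\Gamma g_1\sqcup\dots\sqcup\Gamma g_r$. There are a finite-index subgroup $\Gamma''\triangleleft\Lambda$ contained in $\Gamma$, and a loxodromic element $\gamma\in\Gamma''$, with the following property. For all positive integers $e_1,\dots,e_r$ there is a finite-index normal subgroup $\Theta\triangleleft\Gamma$ such that $g_i\gamma g_i^{-1}$ has order $e_i$ in $\Gamma/\Theta$ for every $i$. Moreover, $\Theta<\Gamma''$, and every prime dividing $[\Gamma'':\Theta]$ divides some $e_i$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{orbit} with $\Lambda_1$ the normal core of $\Gamma$ in $\Lambda$. Let $\gamma\in\Gamma''_{[d]}$ represent $y$. The normal subgroup $\Gamma''_{[d+1]}$ is non-elementary with full limit set, so each of its cosets contains a loxodromic element. We may therefore take $\gamma$ to be loxodromic.

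Let $M$ be $\gr_d\Gamma''$ modulo torsion. The class of $g_i\gamma g_i^{-1}$ in $M$ is $g_iy$. Let $M_i\subset M$ be the saturation of the subgroup generated by the elements $hg_jy$ with $h\in\Gamma$ and $j\ne i$. For such $h$ and $j$ we have $g_i^{-1}hg_j\notin\Lambda_1$, since $\Lambda_1$ is normal in $\Lambda$ and contained in $\Gamma$. So $t\circ g_i^{-1}$ vanishes on $M_i$ but not on $g_iy$.

Thus $g_iy$ is $n_i$ times a primitive vector of the free abelian group $M/M_i$, for some $n_i\ge1$. The subgroup $A_i=M_i+n_ie_iM$ is $\Gamma$-invariant and has finite index in $M$. In $M/A_i$ the element $g_iy$ has order $e_i$, and $g_jy$ is trivial for $j\neq i$.

Let $\tilde A_i$ be the preimage of $A_i$ in $\Gamma''_{[d]}$. The group $\Gamma''/\tilde A_i$ is finitely generated and nilpotent, hence residually finite. So it has a finite quotient $\Gamma''/\Theta_i$ into which $M/A_i$ injects. Intersecting conjugates, we may take $\Theta_i$ normal in $\Gamma$. Now enlarge $\Theta_i$ by killing the Sylow subgroups of $\Gamma''/\Theta_i$ for the primes not dividing $e_i$. This preserves normality and the orders of all the $g_j\gamma g_j^{-1}$. The subgroup $\Theta=\bigcap_i\Theta_i$ is as required.
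\end{proof}

\section{Main theorems for lattices in $\PU(n,1)$}

\noindent The last step of the next proof, which compares the orders of conjugate elements, is that of \cite{ACM}. The reduction to finitely many overgroups is as in \cite{BCW}.

\begin{theorem}\label{normalizer}
Let $\Gamma<\Isom(\B)$ be a congruence lattice of simplest type, and let $\Delta<\Gamma$ be any subgroup of finite index. There is a finite-index subgroup $\Theta<\Delta$ with $\Aut(\Theta)=\Gamma$.
\end{theorem}

\begin{proof}
We may assume that $\Delta$ is normal in $\Gamma$. Only finitely many lattices $\Lambda_1,\dots,\Lambda_s$ properly contain $\Gamma$ \cite{Wang}. For each pair $\Gamma<\Lambda_j$, Theorem~\ref{omni} gives a subgroup $\Gamma''_j$ and an element $\gamma_j$. Choose distinct primes $\ell_1,\dots,\ell_s$ that divide neither $[\Gamma:\Delta]$ nor any $[\Gamma:\Gamma_i'']$.

Prescribe the order $\ell_j$ for the trivial coset of $\Gamma$ in $\Lambda_j$, and the order $1$ for all other cosets. We obtain $\Theta_j\triangleleft\Gamma$, of $\ell_j$-power index in $\Gamma''_j$. The element $\gamma_j$ has order $\ell_j$ in $\Gamma/\Theta_j$, while $g\gamma_jg^{-1}\in\Theta_j$ for all $g\in\Lambda_j\setminus\Gamma$. Put
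\[\Theta=\Delta\cap\Theta_1\cap\dots\cap\Theta_s .\]
Its normalizer is a lattice containing $\Gamma$. The order of $\gamma_j$ in $\Gamma/\Theta$ is divisible by $\ell_j$. For $g\in\Lambda_j\setminus\Gamma$, the order of $g\gamma_jg^{-1}$ in $\Gamma/\Theta$ is prime to $\ell_j$. So $g$ does not normalize $\Theta$, and the normalizer is none of the $\Lambda_j$. It is therefore $\Gamma$.
\end{proof}

\noindent In Theorem~\ref{normalizer} we have no control on the group $\Gamma/\Theta$. The next theorem prescribes the isometry group instead.

\begin{theorem}\label{isometry}
Let $\Gamma_2\triangleleft\Gamma_1$ be congruence lattices of simplest type, with $\Gamma_2$ torsion-free. Then $\Gamma_2\backslash\B$ has infinitely many finite covers whose full isometry group is isomorphic to $\Gamma_1/\Gamma_2$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the normalizer of $\Gamma_2$ in $\Isom(\B)$. Choose a congruence lattice $\Lambda_1\triangleleft\Lambda$ properly contained in $\Gamma_2$. Take $\Gamma'',d,y,t$ from Proposition~\ref{orbit}, and let $M$ be $\gr_d\Gamma''$ modulo torsion. Let $A\subset M$ be the saturation of the subgroup generated by the elements $g(hy-y)$ with $g\in\Gamma_1$ and $h\in\Gamma_2$.

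The subgroup $A$ is $\Gamma_1$-invariant, and it is killed by averaging over $\Gamma_2/\Gamma''$. The functional $t$ does not vanish on $A$, as one sees by taking $g=1$ and $h\notin\Lambda_1$. It vanishes on $g'A$ for every $g'\in\Lambda\setminus\Gamma_1$. So the stabilizer of $A$ in $\Lambda$ is $\Gamma_1$.

Let $\ell$ be a sufficiently large prime, in particular one not dividing $[\Lambda:\Gamma'']$. The image $A_\ell$ of $A$ in $M/\ell M$ still has stabilizer $\Gamma_1$, and it has no non-zero $\Gamma_2$-fixed vector. As in the proof of Theorem~\ref{omni}, there is a subgroup $D\triangleleft\Lambda$ such that $P=\Gamma''/D$ is a finite $\ell$-group of class $d$ with $P_{[d]}=M/\ell M$.

By the Schur--Zassenhaus theorem, $\Lambda/D=P\rtimes S$ with $S\cong\Lambda/\Gamma''$. Let $S_2<S_1<S$ correspond to $\Gamma_2$ and $\Gamma_1$. Note that $S_2$ is normal in $S$. Since $A_\ell$ is central in $P$, we may form
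\[P'=C_P(S_2)\times A_\ell .\]
This subgroup is normalized by $S_1$, and $[P',S_2]=A_\ell$. Let $\Theta<\Gamma_2$ be the preimage of $P'S_2$.

We first compute the normalizer of $\Theta$ in $\Lambda$. Suppose that $x\in PS$ normalizes $P'S_2$. All complements of $P'$ in $P'S_2$ are conjugate. So after multiplying $x$ by an element of $P'$, we may assume that it normalizes $S_2$. Then $x\in C_P(S_2)S$, and after a second multiplication we may assume that $x\in S$. Now $x$ normalizes $P'=P\cap P'S_2$, hence also $[P',S_2]=A_\ell$. Thus $x\in S_1$. The normalizer of $P'S_2$ is therefore $P'S_1$, and
\[N_\Lambda(\Theta)/\Theta\cong S_1/S_2\cong\Gamma_1/\Gamma_2 .\]

Next we show that every isometry normalizing $\Theta$ lies in $\Lambda$. The closure of $\Gamma''$ in the finite adelic points of $G$ is a compact open subgroup, and so has finite abelianization. As $\ell$ is large, this closure has no non-trivial finite quotient that is an $\ell$-group. Hence $D\Xi\supset\Gamma''$ for every congruence lattice $\Xi\triangleleft\Lambda$, and so $\Theta\Xi\supset\Theta\Gamma''=\Gamma_2$. Thus $\Gamma_2$ is the smallest congruence lattice containing $\Theta$. Every isometry that normalizes $\Theta$ must then normalize $\Gamma_2$.

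Finally, $S_2$ acts non-trivially on $P$, and hence on its abelianization. Since $d\ge3$, the image of $P'$ in the abelianization is fixed by $S_2$. So $[\Gamma_2:\Theta]=[P:P']$ is a positive power of $\ell$, and different primes give different covers.
\end{proof}

\begin{cor}\label{groups}
Let $Q$ be a finite subgroup of $\GL_n(\C)$, or a finite direct product of such groups. Every commensurability class of simplest type in $\PU(n,1)$ contains infinitely many manifolds with full isometry group $Q$. In particular, this holds for all finite abelian groups when $n\ge2$, and for every finite group $Q$ when $n\ge\max(2,|Q|)$.
\end{cor}

\begin{proof}
A finite subgroup of $\GL_n(\C)$ can be realized over a number field. So it embeds in $\GL_n(\F_p)<\SL_{n+1}(\F_p)$ for infinitely many primes $p$ that split completely in $F$. Use a different large prime for each factor of $Q$. By strong approximation, $G(L_0,4)$ maps onto the product of the corresponding groups $\SL_{n+1}(\F_p)$, with kernel a congruence lattice $\Gamma_2$. Let $\Gamma_1$ be the preimage of $Q$, and apply Theorem~\ref{isometry}. The manifolds are closed when $k\ne\Q$.
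\end{proof}

\section{Remarks}\label{remarks}

\noindent Theorem~\ref{normalizer} has the same bearing on profinite rigidity as its analogue in \cite{ACM}, because Question 5.4 of that paper has a positive answer. The argument is that of Bridson and Reid \cite[Theorem 4.4]{BR}.

\begin{remark}
Suppose that $\Theta$ is profinitely rigid among lattices in $\PU(n,1)$, and let $\Gamma$ be its normalizer in $\PU(n,1)$. Let $\Gamma'<\PU(n,1)$ be a lattice with $\widehat{\Gamma'}\cong\widehat\Gamma$. Then $\Gamma'$ has a normal subgroup $\Theta'$ of index $[\Gamma:\Theta]$ with $\widehat{\Theta'}\cong\widehat\Theta$. So $\Theta'\cong\Theta$, and some isometry conjugates $\Theta'$ to $\Theta$. It carries $\Gamma'$ into $\Gamma$, and onto $\Gamma$ because the indices agree. Thus $\Gamma$ is profinitely rigid among lattices.

By Theorem~\ref{normalizer}, if a congruence lattice of simplest type in $\PU(n,1)$ is not profinitely rigid among lattices, then each of its finite-index subgroups contains another such non-rigid lattice, not necessarily a congruence one.
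\end{remark}

\noindent Removing the congruence hypothesis would require information about all finite quotients. Suppose that $z\neq1$ is central in $\widehat\Lambda$. Choose a finite-index normal subgroup $\Gamma\triangleleft\Lambda$ with $z\notin\widehat\Gamma$, and choose $g\in\Lambda\cap z\widehat\Gamma$. Then $g\notin\Gamma$, but $g$ normalizes every finite-index normal subgroup of $\Gamma$. So Theorem~\ref{normalizer} can hold for all lattices in a commensurability class only if the following question has a positive answer for them.

\begin{question}
Does the profinite completion of a lattice in $\PU(n,1)$ have trivial center?
\end{question}

\noindent The geodesic in Theorem~\ref{omni} is specially constructed, and our method says nothing about a given independent set.

\begin{question}
Are cocompact lattices of simplest type in $\PU(n,1)$ omnipotent?
\end{question}

\noindent Finally, our covers are built from congruence covers and nilpotent covers. For fixed $n$, their deck groups cannot involve large alternating groups. Some new source of finite quotients would be needed to remove the bound on $n$ in Corollary~\ref{groups}.

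\begin{question}
For each fixed $n$, is every finite group the isometry group of a closed complex hyperbolic $n$-manifold? Can the groups of Corollary~\ref{nilpotent} at least be realized as full isometry groups?
\end{question}

\end{document}
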